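\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}

\title{Weak solutions for the weak turbulence model\\ in three-dimensional electrostatic plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weak turbulence model, or quasilinear theory, couples a diffusion equation for a particle distribution to a growth equation for a wave spectrum. The existence results known for it concern one dimension, where the system collapses to a scalar equation. No such reduction is available in the physical dimension three, where each wave resonates with a whole plane of particles.

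We prove that the system has global weak solutions in every dimension $d\ge3$, with no smallness, symmetry or smoothness assumption. The initial spectrum is required to vanish near the origin and to be positive, however small, at large wave numbers. The solutions conserve mass and energy exactly, and the spectrum remains an integrable function. The proof combines a lower bound for the diffusion matrix with a geometric argument that excludes concentration of the spectrum. In one dimension we obtain existence, uniqueness in a variational class, and relaxation to equilibrium for spectra with any number of bands. We also show that bounded weak solutions are in general not unique, even for smooth data.

\medskip\textbf{Keywords:} kinetic equation, weak turbulence model, quasilinear theory, Radon transform, plasma physics
\end{abstract}

\section{Introduction}

An unstable electron distribution excites plasma waves, and these waves scatter the electrons that feed them. The quasilinear theory of Vedenov, Velikhov and Sagdeev \cite{VVS} and of Drummond and Pines \cite{DP} is the standard closed description of this exchange. Its relation to the Vlasov equation is examined by Bardos and Besse \cite{BB}.

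The Cauchy problem was first treated by Huang and Gamba \cite{HG}. They write the system in arbitrary dimension, and construct global weak solutions in dimension one for smooth data with compactly supported spectrum. For a spectrum that is positive on a single band, they also identify the long-time limit. Porteous, Gamba and Huang \cite{PGH} extend the one-dimensional existence theory to rough data on the half-line and prove smoothing. Both papers leave uniqueness open. Both rest on an observation of Ivanov and Rudakov \cite{IR}: in one dimension each wave resonates with a single momentum, so that one unknown can be eliminated. We know of no existence theorem in higher dimension.

The first part of this paper constructs global weak solutions in all dimensions $d\ge3$. There are two obstacles. The diffusion matrix may degenerate, because waves are damped. It may also concentrate, because energy conservation bounds the spectrum only in $L^1$. We remove the first obstacle by Jensen's inequality: the logarithm of the spectrum is linear in the time integral of the particle distribution, and its average over the waves resonant with one particle is controlled by conserved quantities. For the second, we show that the spectrum is bounded in $L\log L$ outside a set of small one-dimensional Hausdorff content. We then show that such a set of waves cannot draw energy from the particles. The test functions for this step come from the stripe construction of Alberti, Cs\"ornyei and Preiss \cite{ACP}.

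The second part returns to one dimension. There the time integral of the particle distribution is the gradient flow of a convex functional. This gives existence for rough particle data, a uniqueness class, and relaxation without the single-band hypothesis of \cite{HG}. It also gives two different weak solutions with the same smooth data.

Sections~\ref{sec_bg} and~\ref{sec_main} present the model and the results. In Part~I, Section~\ref{sec_approx} constructs approximate solutions, Section~\ref{sec_reg} estimates them, Section~\ref{sec_conv} excludes concentration, and Section~\ref{sec_exist} passes to the limit. In Part~II, Section~\ref{sec_sel} constructs the one-dimensional solution and Section~\ref{sec_long} studies its long-time behavior.

\section{Background}\label{sec_bg}

Let $f(t,p)$ be the particle distribution and $W(t,k)$ the wave spectral energy density, with $p,k\in\R^d$. In the normalization of \cite{HG}, with the Bohm--Gross relation $\omega(k)=(1+\lambda^2|k|^2)^{1/2}$ and a fixed $\lambda\ge0$, the system is
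\begin{equation}\label{QLT}
\left\{\begin{aligned}
\partial_tf&=\nabla\cdot\Big(\Big[\int W\Phi\,dk\Big]\nabla f\Big),\\
\partial_tW&=\Big[\int\nabla f\cdot\Phi p\,dp\Big]W,
\end{aligned}\right.
\qquad \Phi=(\hat k\otimes\hat k)\,\delta(\omega(k)-p\cdot k).
\end{equation}

We label a wave by its direction and its phase speed. Write $k=r\theta$ with $\theta\in\Sp=S^{d-1}$, and set
\[
s=\frac{\omega}{r}=(\lambda^2+r^{-2})^{1/2},\qquad z=(\theta,s),\qquad
\gamma(s)=s\sqrt{s^2-\lambda^2},\qquad a(t,z)=s\,r^{d+1}W(t,r\theta).
\]
Since $|dr/ds|=sr^3$, we have $W\,dk=(s/\gamma)\,a\,dz$, where $dz=d\theta\,ds$. Our spectra vanish for $|k|<k_-$. Thus $z$ ranges over
\[
Z=\Sp\times(\lambda,s_+]\subset\R^{d+1},\qquad s_+=(\lambda^2+k_-^{-2})^{1/2},
\]
and functions on $Z$ are extended by zero.

The wave $z$ resonates with the hyperplane $H_z=\{p:\theta\cdot p=s\}$. Let $Rg(z)=\int_{H_z}g\,d\mathcal H^{d-1}$ be the Radon transform, where $g$ may also depend on $\theta$. Fubini's theorem gives
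\begin{equation}\label{fubini}
\int_Z\sigma\,Rg\,dz=\iint\sigma(\theta,\theta\cdot p)\,g(\theta,p)\,d\theta\,dp .
\end{equation}
In these variables \eqref{QLT} reads
\begin{equation}\label{sys}
\partial_tf=\nabla\cdot(D[a]\nabla f),\qquad
\partial_ta=\gamma\,a\,R(\theta\cdot\nabla f),\qquad
D[a](p)=\int_{\Sp}a(\theta,\theta\cdot p)\,\theta\otimes\theta\,d\theta .
\end{equation}
Particles with $|p|\le\lambda$ resonate with no wave.

\section{Weak formulation and main results}\label{sec_main}

Let $d\ge3$ and $\jp p=(1+|p|^2)^{1/2}$. Consider nonnegative functions $f$ and $W$ such that $f$ is weakly continuous in time with values in $L^2$, $W\in C([0,\infty);L^1)$, and $\nabla f\in L^2_{loc}([0,\infty)\times\{|p|>\lambda\})$. Define the flux
\[
j(t,\theta,p)=a(t,\theta,\theta\cdot p)\,\theta\cdot\nabla f(t,p),\qquad j=0\ \text{ for }|p|\le\lambda .
\]
We call $(f,W)$ a \emph{global weak solution} if $j\in L^1((0,T)\times\Sp\times\R^d)$ for all $T$ and, for all $t\ge0$,
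\begin{align}
\int(f(t)-f_0)\phi\,dp&=-\int_0^t\!\!\iint j\;\theta\cdot\nabla\phi\,d\theta\,dp\,d\tau
&&\text{for all }\phi\in C_c^\infty(\R^d),\label{W1}\\
a(t,z)-a_0(z)&=\gamma(s)\int_0^tRj(\tau,z)\,d\tau&&\text{for a.e. }z\in Z.\label{W2}
\end{align}
Integrating \eqref{W2} against a test function and adding \eqref{W1} gives the $d$-dimensional weak form displayed in \cite[Section~2]{HG}.

\begin{theorem}[Global particle-wave solutions for $d\ge3$]\label{thmA}
Let $d\ge3$ and $\lambda\ge0$. Assume:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $0\le f_0\in L^\infty(\R^d)$ and $\int\big(\jp p^2f_0+\jp p^{d+2}f_0^2\big)dp<\infty$.
\item $0\le W_0\in L^1\cap L^\infty(\R^d)$. For some $0<k_-<k_+$, $W_0$ vanishes on $\{|k|<k_-\}$ and has a positive lower bound on each compact subset of $\{|k|>k_+\}$.
\end{enumerate}
Then \eqref{QLT} has a global weak solution with the following properties.
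\begin{enumerate}[label=\textup{(\roman*)}]
\item $0\le f\le\|f_0\|_\infty$. The mass $\int f$ and the energy $\int\frac12|p|^2f+\int W$ are constant in time. So is the momentum $\int pf+\int Wk/\omega$, provided $\int W_0|k|/\omega<\infty$.
\item For a.e.\ $z$, $a(t,z)=a_0(z)\exp\big(\gamma\int_0^tR(\theta\cdot\nabla f)\,d\tau\big)$, with an absolutely convergent integral.
\item For all $T>0$ and $s_1>\lambda$ there is $\kappa>0$ such that $D[a]\ge\kappa\jp p^{-3}I$ a.e.\ on $(0,T)\times\{|p|\ge s_1\}$. Moreover $\int_0^T\!\int\jp p^{d+2}D[a]\nabla f\cdot\nabla f<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Every nonnegative Schwartz function satisfies \textup{(H1)}. The condition at small $k$ is also assumed in \cite{HG}. The condition at large $k$ is not, and it excludes compactly supported spectra. It holds as soon as one adds a background $\varepsilon e^{-|k|}\one_{|k|>k_+}$ to such a spectrum, for any $\varepsilon>0$.
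\end{remark}

\subsection{The second main result: selection and relaxation in one dimension}

Let $d=1$, consider positive wave numbers, and write $x=p$ and $u=a/\gamma=k^3W$. Assume
\begin{equation}\label{data1}
0\le f_0\in L^2(\R),\qquad 0\le u_0\in H^1(\R),\qquad \supp u_0\text{ is a compact subset of }(\lambda,\infty).
\end{equation}
Put $h=f_0-u_0'$. A \emph{weak solution} is a continuous function $0\le u\in L^\infty_{loc}([0,\infty);H^1)$, supported in $\supp u_0$, such that
\begin{equation}\label{weak1}
f=h+\partial_xu,\qquad
\int\frac\eta\gamma\,(u(t)-u_0)\,dx=-\int_0^t\!\!\int f\,\partial_x(\eta u)\,dx\,d\tau\quad\text{for all }\eta\in C^1(\R),\ t\ge0.
\end{equation}
This is the scalar formulation of \cite{HG}, with the derivative moved off $h$. The particle equation follows from it, since $\partial_tf=\partial_x\partial_tu$.

Fix an open set $U$ with $\{u_0>0\}\subset U\subset\supp u_0$ and $\log u_0\in L^1_{loc}(U)$. The choice $U=\{u_0>0\}$ is always allowed. Define
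\[
\mathcal K=\{v\in H^1(\R):v\ge0,\ v=0\text{ off }U\},\qquad
S(v)=\int_U\frac1\gamma\Big(v\log\frac v{u_0}-v+u_0\Big)dx\in[0,\infty].
\]

\begin{theorem}[Selection, relaxation and non-uniqueness for $d=1$]\label{thmB}
Assume \eqref{data1}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is exactly one $u\in L^\infty_{loc}([0,\infty);H^1)$ such that, with $f=h+\partial_xu$ and $F(t)=\int_0^tf\,d\tau$,
\begin{equation}\label{select}
u(t)\text{ minimizes }v\mapsto S(v)+\int F(t)\,v'\,dx\text{ over }\mathcal K\quad\text{for a.e. }t.
\end{equation}
It is a weak solution, and $0\le f\le\|f_0\|_\infty\le\infty$.
\item A weak solution with $\{u(t)>0\}=\{u_0>0\}$ for all $t$ coincides with the solution \textup{(i)} for $U=\{u_0>0\}$.
\item Let $u_\infty$ minimize $\|h+v'\|_2$ over $\mathcal K$. As $t\to\infty$, the solution \textup{(i)} satisfies $u(t)\to u_\infty$ in $H^1$ and $f(t)\to h+u_\infty'$ in $L^2$.
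\item There are $f_0\in\mathcal S(\R)$ and $u_0\in C_c^\infty$ satisfying \eqref{data1} that have two weak solutions, both with $0\le f\le\|f_0\|_\infty$, converging to different equilibria.
\end{enumerate}
\end{theorem}

The single-band solutions of \cite[Theorem~2]{HG} stay positive on their band, by the lower barrier proved there. By (ii), they do not depend on the subsequence used to construct them. Part (iv) confirms the non-uniqueness expected in \cite{PGH}. For the prototype $u_t=uu_{xx}$, non-uniqueness is due to Ughi \cite{U} and to Bertsch, Dal Passo and Ughi \cite{BDU}.

\part{Construction of global weak solutions}

Throughout this part $d\ge3$, and (H1) and (H2) hold. Constants may depend on the data, on $T$, and on $s_1$ when it occurs. They do not depend on the approximation parameters unless this is indicated.

\section{Approximate solutions}\label{sec_approx}

We start with three properties of the Radon transform. Set $\|g\|_*^2=\int|g|^2\jp p^{d-1}dp$, and let $L^2_*$ be the corresponding space. Note that $R(\jp p^{-d})$ is bounded.

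\begin{lemma}[\textbf{Radon estimates}]\label{radon}
Let $g\in L^2_*$ be a Borel function.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sup_p\int_\Sp(R|g|)^{5/4}(\theta,\theta\cdot p)\,d\theta\le C\|g\|_*^{5/4}$.
\item $R:L^2_*\to L^1(Z)$ is compact.
\item If $\sigma\ge0$ is supported in $Z\cap\{s\ge s_1\}$, where $s_1>\lambda$, then
\[
\int_Z\sigma\,R|g|\,dz\le C\|g\|_*\Big(\iint\frac{\sigma(z)\sigma(z')}{|z-z'|}\,dz\,dz'\Big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) H\"older's inequality on the hyperplane gives $(R|g|)^{5/4}\le CR(|g|^{5/4}\jp q^{d/4})$. For $g_1\ge0$ we have $\int_\Sp Rg_1(\theta,\theta\cdot p)\,d\theta=|S^{d-2}|\int g_1(q)|q-p|^{-1}dq$. A second application of H\"older's inequality bounds the integral in (a) by
\[
C\|g\|_*^{5/4}\Big(\int\jp q^{5/3-d}|q-p|^{-8/3}dq\Big)^{3/8}.
\]
The last integral is bounded uniformly in $p$, because $8/3<d$.

(b) By \eqref{fubini}, $\int_ZR|g|\,dz\le C\int|g|\jp p^{-1}dp$. The part of this integral over $|p|>\rho$ is at most $C\rho^{-1/2}\|g\|_*$. So it suffices to consider a weakly null sequence $g_n$ supported in a fixed ball. Then $\hat g_n\to0$ pointwise and boundedly. The Fourier slice theorem gives $\|Rg_n\|^2_{L^2(\Sp\times\R)}=c\int|\hat g_n|^2|\xi|^{1-d}d\xi\to0$.

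(c) By \eqref{fubini} and the Cauchy--Schwarz inequality, we must estimate
\[
\int\Big(\int_\Sp\sigma(\theta,\theta\cdot p)\,d\theta\Big)^2\jp p^{1-d}dp=\iint I(z,z')\sigma(z)\sigma(z')\,dz\,dz'.
\]
The coarea formula gives
\[
I(z,z')=\frac1{|\theta\wedge\theta'|}\int_{H_z\cap H_{z'}}\jp p^{1-d}d\mathcal H^{d-2}\le\frac C{|\theta\wedge\theta'|\,(1+\varrho)},
\]
where $\varrho$ is the distance from the origin to $H_z\cap H_{z'}$. If $\theta\cdot\theta'\ge0$, then $|\theta\wedge\theta'|\ge|\theta-\theta'|/\sqrt2$ and $\varrho\ge|s-s'|/|\theta-\theta'|$. Otherwise $|\theta\wedge\theta'|\ge|\theta+\theta'|/\sqrt2$ and $\varrho\ge2s_1/|\theta+\theta'|$. Since $Z$ is bounded, $I\le C/|z-z'|$ in both cases.
\end{proof}

For $\nu\in(0,1]$ and $M\ge3$, consider the problem
\begin{equation}\label{approx}
\left\{\begin{aligned}
&\partial_tf=\nabla\cdot(A\nabla f),&&A=\nu I+D[b],&&f(0)=f_0\one_{|p|\le1/\nu},\\
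&\partial_ta=\gamma\,b\,R(\theta\cdot\nabla f),&&b=\min(a,M),&&a(0)=a_0.
\end{aligned}\right.
\end{equation}
The same truncation appears in both equations, which preserves the energy balance. The second equation can be integrated. Let $\Lambda(y)=\log y$ for $y\le M$ and $\Lambda(y)=\log M+y/M-1$ for $y\ge M$. Then $a=0$ where $a_0=0$, and elsewhere
\begin{equation}\label{ell}
\Lambda(a)=\Lambda(a_0)+\ell,\qquad \ell(t,z)=\gamma\int_0^tR(\theta\cdot\nabla f)\,d\tau .
\end{equation}
Hence $b=\min(M,e^{\Lambda(a_0)+\ell})$ is an $M$-Lipschitz function of $\ell$. Using $\Lambda\ge\log$ and $b\le a$, we also find
\begin{equation}\label{twosided}
\min(M,a_0e^\ell)\le b\le a\le a_0\exp\Big(\gamma\int_0^tR|\nabla f|\,d\tau\Big).
\end{equation}

\begin{prop}[\textbf{Approximate solutions}]\label{exapprox}
Problem \eqref{approx} has a global solution with $\jp p^Nf\in C([0,T];L^2)\cap L^2(0,T;H^1)$ for all $N$ and $T$. For $t\le T$ it satisfies
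\begin{equation}\label{energy}
0\le f\le\|f_0\|_\infty,\qquad \int\jp p^2f\,dp+\int_Z\frac s\gamma\,a\,dz+\int_Za\,dz\le C .
\end{equation}
\end{prop}

\begin{proof}
For any measurable $b$ with $0\le b\le M$, the matrix $A$ is bounded and uniformly elliptic. The linear equation for $f$ then has a unique solution in the stated weighted spaces, and it obeys the maximum principle. Its norms on $[0,T]$ are bounded in terms of $\nu,M,N,T$ and the data.

Suppose the solution is known up to time $t_0$, and let $X=L^2(t_0,t_0+\tau;L^2_*)$. Given a vector field $V\in X$, continue $\ell$ with $V$ in place of $\nabla f$. Form $b$ and $A$, solve the linear equation, and set $\mathcal TV=\nabla f$. Lemma~\ref{radon}(a) gives $\|A_1-A_2\|_\infty\le CM\sqrt\tau\,\|V_1-V_2\|_X$. The weighted energy estimate for the difference of two solutions then gives
\[
\|\mathcal TV_1-\mathcal TV_2\|_X\le C(\nu,M,T)\sqrt\tau\,\|V_1-V_2\|_X .
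\]
So $\mathcal T$ is a contraction for a step $\tau$ independent of $t_0\le T$, and the solution is global.

Testing with $1$ shows that mass is conserved. Testing with $|p|^2/2$, and using $\theta\cdot p=s$ on $H_z$, gives
\[
\frac d{dt}\int\frac{|p|^2}2f=\nu d\int f-\int_Zs\,b\,R(\theta\cdot\nabla f)\,dz=\nu d\int f-\frac d{dt}\int_Z\frac s\gamma\,a\,dz .
\]
Since $\gamma/s\le s_+$, the bounds \eqref{energy} follow.
\end{proof}

\section{Regularity estimates on approximate solutions}\label{sec_reg}

The matrix $D[b]$ is bounded uniformly only in $L^1_{loc}$. It is, however, a superposition of functions that are constant on hyperplanes. A trace inequality therefore suffices to propagate weights.

\begin{prop}[\textbf{Weighted energy estimate}]\label{weighted}
Suppose that $A\ge\kappa\jp p^{-3}I$ on $(0,T)\times\{|p|\ge s_++1\}$. Then
\[
\sup_{t\le T}\int\jp p^{d+2}f^2\,dp+\int_0^T\!\!\int\jp p^{d+2}A\nabla f\cdot\nabla f\,dp\,dt\le C(\kappa).
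\]
\end{prop}

\begin{proof}
Let $m=\max(|p|,s_++2)^{(d+2)/2}$ and $v=mf$. Testing with $m^2f$ gives
\[
\frac12\frac d{dt}\|v\|_2^2+Q=B,\qquad Q=\int A\nabla v\cdot\nabla v,\qquad B=\int f^2A\nabla m\cdot\nabla m .
\]
Let $\zeta$ be a smooth cutoff, equal to $1$ for $|p|\ge s_++2$ and to $0$ for $|p|\le s_++1$. Put $g=\zeta v|p|^{-2}$. The gradient $\nabla m$ equals $\frac{d+2}2m|p|^{-2}p$ for $|p|>s_++2$ and vanishes for smaller $|p|$. Hence \eqref{fubini} gives
\[
B\le C\|v\|_2^2+C\int_Zb\,s^2R(g^2)\,dz .
\]
Integrating in the direction normal to $H_z$, we obtain
\[
R(g^2)\le2\int|g||\nabla g|\le C\|v\|_2^2+C\int_{|p|\ge s_++1}|v||\nabla v||p|^{-4}\le C\|v\|_2^2+C\kappa^{-1/2}\|v\|_2\,Q^{1/2}.
\]
By \eqref{energy}, $B\le\frac12Q+C(\kappa)\|v\|_2^2$. Gr\"onwall's lemma bounds $\sup_t\|v\|_2$, $\int_0^TQ$ and $\int_0^TB$. It remains to note that $\int m^2A\nabla f\cdot\nabla f\le2Q+2B$.
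\end{proof}

The next lemma controls the growth rate, averaged over the waves that resonate with one particle. No derivative appears on its right-hand side.

\begin{lemma}[\textbf{Averaged growth rate}]\label{average}
Let $\chi\in C_c^\infty((0,\infty))$ and $F,\nabla F\in L^2_*$. For $L=|p|>0$,
\[
\Big|\int_\Sp\chi(\theta\cdot p)\,R(\theta\cdot\nabla F)(\theta,\theta\cdot p)\,d\theta\Big|\le\frac{C(\chi)}L\Big(\|F\|_\infty+\int\jp q^2|F|\,dq\Big).
\]
\end{lemma}

\begin{proof}
By cutoff, mollification and Lemma~\ref{radon}(a), we may assume that $F\in C_c^\infty$. The integral equals $\int\nabla F(p+x)\cdot V(x)\,dx$, where $V(x)=\int_\Sp\chi(\theta\cdot p)\,\theta\,\delta(\theta\cdot x)\,d\theta$. This field is smooth for $x\ne0$ and homogeneous of degree $-1$. Since $d\ge3$, it belongs to $W^{1,1}_{loc}$. So the integral equals $\int F(p+x)\mathcal N(x)\,dx$, with
\[
\mathcal N(x)=-\int_\Sp\chi(\theta\cdot p)\,\delta'(\theta\cdot x)\,d\theta=\frac{\hat x\cdot p}{|x|^2}\int_{\Sp\cap x^\perp}\chi'(\xi\cdot p)\,d\mathcal H^{d-2}(\xi).
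\]
Let $\vartheta$ be the angle between $x$ and $p$, and let $\varrho=L\sin\vartheta$. The last integral is bounded. For large $\varrho$ it equals
\[
\frac{|S^{d-3}|}\varrho\int\chi'(s)\Big(1-\frac{s^2}{\varrho^2}\Big)^{(d-4)/2}ds=O(\varrho^{-3}),
\]
because $\int\chi'=0$. Thus $|\mathcal N(x)|\le CL|x|^{-2}\jp{L\sin\vartheta}^{-3}$. Using $d\ge3$ again,
\[
\int_{|x|\le1}|\mathcal N|\,dx\le CL\int_0^\pi\frac{\sin\vartheta}{\jp{L\sin\vartheta}^3}\,d\vartheta\le\frac CL .
\]
For $|x|\ge1$ we have $L/|x|\le1+|p+x|$, and so $|\mathcal N(x)|\le C\jp{p+x}^2/L$.
\end{proof}

\begin{prop}[\textbf{Uniform coercivity}]\label{coercive}
One can choose $M=M(\nu)\ge3/\nu$ with the following property. For all $T\ge1$ and $s_1>\lambda$ there is $\kappa>0$ such that, for all $\nu\le1/T$,
\[
A\ge\kappa\jp p^{-3}I\qquad\text{a.e. on }(0,T)\times\{|p|\ge s_1\}.
\]
\end{prop}

\begin{proof}
Since $A\ge\nu I$, Proposition~\ref{weighted} gives $\|\int_0^{1/\nu}|\nabla f|\,dt\|_*\le C(\nu)$, independently of $M$. By Lemma~\ref{radon}(a), for all $t\le1/\nu$ and all $p$,
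\begin{equation}\label{choiceM}
\int_\Sp(\ell-\log M)_+(t,\theta,\theta\cdot p)\,d\theta\le C(\nu)(\log M)^{-1/4}\le\nu
\end{equation}
once $M$ is large enough. We fix $M(\nu)$ in this way.

If $L=|p|\ge1/\nu$, then $A\ge\nu I\ge\jp p^{-3}I$. Suppose that $s_1\le L\le1/\nu$. By (H2) there are $[s',s'']\subset(\lambda,s_1)$ and $c_0\in(0,1]$ such that $a_0\ge c_0$ on $\Sp\times[s',s'']$. Take a nonzero $\chi\in C_c^\infty((s',s''))$ with $0\le\chi\le1$. Then
\[
n_p:=\int_\Sp\chi(\theta\cdot p)\,d\theta=\frac{|S^{d-2}|}L\int\chi(s)\Big(1-\frac{s^2}{L^2}\Big)^{(d-3)/2}ds\ge\frac cL .
\]
So the probability measure $d\pi=n_p^{-1}\chi(\theta\cdot p)\,d\theta$ has density at most $CL$.

Below, $b$ and $\ell$ are evaluated at $(t,\theta,\theta\cdot p)$. Apply Lemma~\ref{average} to $\gamma\chi$ and $F=\int_0^tf\,d\tau$. With \eqref{energy} this gives $|\int\ell\,d\pi|\le C$. By \eqref{twosided}, $\log b\ge\log c_0+\ell-(\ell-\log M)_+$ holds $\pi$-a.e., for a.e.\ $p$. Therefore \eqref{choiceM} yields
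\[
\int\log b\,d\pi\ge-C-CL\nu\ge-C .
\]
For a unit vector $\xi$ we have $\pi(|\theta\cdot\xi|<y)\le CLy$, whence $\int\log|\theta\cdot\xi|\,d\pi\ge-\log\jp p-C$. Jensen's inequality now gives
\[
D[b]\xi\cdot\xi\ge n_p\int b\,|\theta\cdot\xi|^2d\pi\ge n_p\exp\int\big(\log b+2\log|\theta\cdot\xi|\big)d\pi\ge c\jp p^{-3}.\qedhere
\]
\end{proof}

Let $(f_n,a_n,b_n,\ell_n)$ correspond to $\nu=1/n$ and $M=M(1/n)$. Fix $T\ge1$, take $n\ge T$, and set
\[
j_n=b_n(t,\theta,\theta\cdot p)\,\theta\cdot\nabla f_n,\qquad a_n^*=\sup_{t\le T}a_n(t).
\]
Propositions~\ref{weighted} and~\ref{coercive} give, for every $s_1>\lambda$,
\begin{gather}
\int_0^T\!\!\iint\jp p^{d+2}\,b_n|\theta\cdot\nabla f_n|^2+\frac1n\int_0^T\|\nabla f_n\|_2^2\,dt\le C,\label{diss}\\
\int_0^T\|\one_{|p|\ge s_1}\nabla f_n\|_*^2\,dt\le C.\label{grad}
\end{gather}
By the Cauchy--Schwarz inequality, \eqref{diss} and \eqref{fubini}, any function $\varphi(t,\theta,p)$ satisfies
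\begin{equation}\label{flux}
\int_0^T\!\!\iint|j_n\varphi|\le C\Big(\int_0^T\!\!\int_Zb_n\,R\big(\varphi^2\jp p^{-d-2}\big)dz\,dt\Big)^{1/2}.
\end{equation}
In particular $j_n$ is bounded in $L^1$, and its mass on $\{|p|>\rho\}$ is at most $C/\rho$. Since $a_n^*\le a_0+\gamma\int_0^TR|j_n|\,dt$, we get $\int_Z(s/\gamma)\,a_n^*\,dz\le C$. Hence, with a constant independent of $s_1$,
\begin{equation}\label{tight}
\int_{Z\cap\{s\le s_1\}}a_n^*\,dz\le C\sqrt{s_1^2-\lambda^2}.
\end{equation}

\section{Convergence results}\label{sec_conv}

In this section we prove that the sequence $a_n(t)$ is equi-integrable. The steps are as follows.
\begin{enumerate}
\item Lemma~\ref{llogl} and Proposition~\ref{biting} confine any concentration to sets $E_n$ covered by balls of small total radius.
\item Lemma~\ref{stripes} builds test functions adapted to the corresponding hyperplanes.
\item Proposition~\ref{noconc} uses these test functions to show that $E_n$ carries no mass in the limit.
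\end{enumerate}
Let $\mu_n=a_n^*\,dz$. For $K\ge1$ define the relatively open set
\[
E_n^K=\{z\in Z:\ \mu_n(B(z,r))>Kr\text{ for some }r>0\}.
\]
By the Vitali covering lemma and \eqref{tight}, $E_n^K$ is covered by open balls whose radii sum to at most $C/K$.

\begin{lemma}[\textbf{$L\log L$ bound off the exceptional set}]\label{llogl}
For $s_1>\lambda$ and $Z_1=Z\cap\{s\ge s_1\}$,
\[
\int_{Z_1\setminus E_n^K}a_n^*\log(e+a_n^*)\,dz\le CK .
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the restriction of $a_n^*$ to $(Z_1\setminus E_n^K)\cap\{a_n^*\le N\}$, and let $X=\int\sigma\log(e+a_n^*)\,dz<\infty$. Fix $z\notin E_n^K$ and put $y=e+a_n^*(z)$. We claim that
\[
\int_{\{z':\,a_n^*(z')\le a_n^*(z)\}}\frac{a_n^*(z')}{|z-z'|}\,dz'\le CK\log y .
\]
Indeed, the ball $|z-z'|<1/y$ contributes at most $Cy\cdot y^{1-d}\le C$. The rest of $Z$ is covered by at most $C\log y$ dyadic shells centered at $z$. Each shell contributes at most $2K$, since $z\notin E_n^K$. By symmetry in $z$ and $z'$, the claim implies
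\[
\iint\frac{\sigma(z)\sigma(z')}{|z-z'|}\,dz\,dz'\le CKX .
\]

Let $G=\one_{|p|\ge s_1}\int_0^T|\nabla f_n|\,dt$, so that $\|G\|_*\le C$ by \eqref{grad}. On $Z_1$ the function $a_0$ is bounded and $H_z\subset\{|p|\ge s_1\}$. So \eqref{twosided} gives $\log(e+a_n^*)\le C+C\,RG$ there. Lemma~\ref{radon}(c) now yields $X\le C+C\sqrt{KX}$. Hence $X\le CK$, and we let $N\to\infty$.
\end{proof}

The next statement is a version of Chacon's biting lemma \cite{BC}, with control of the geometry of the removed sets.

\begin{prop}[\textbf{Location of concentration}]\label{biting}
Along a subsequence there are compact sets $E_n\subset Z$ such that $a_n^*\one_{Z\setminus E_n}$ is equi-integrable, and $E_n$ is covered by finitely many balls whose radii sum to $\varepsilon_n\to0$.
\end{prop}

\begin{proof}
For fixed $K$, the sequence $a_n^*\one_{Z\setminus E_n^K}$ is equi-integrable by Lemma~\ref{llogl} and \eqref{tight}. Pass to a subsequence along which $m_K=\lim_n\mu_n(E_n^K)$ exists for every integer $K$. The sets $E_n^K$ decrease in $K$, so $m_K$ decreases to a limit $m_\infty$. Choose $K_n\to\infty$ so slowly that $\mu_n(E_n^{K_n})\to m_\infty$. Then choose compact sets $E_n\subset E_n^{K_n}$ with $\mu_n(E_n^{K_n}\setminus E_n)\le1/n$.

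For each $K$ we have $\mu_n(E_n^K\setminus E_n)\to m_K-m_\infty$, which is arbitrarily small for large $K$. This proves equi-integrability. By compactness, the covering of $E_n^{K_n}$ contains a finite covering of $E_n$.
\end{proof}

Given a unit vector $e$, write $p=(p_1,p')$, where $p_1=p\cdot e$. For $0<\beta<1$ consider the cap
\[
\Theta=\Theta(e,\beta)=\{\theta\in\Sp:\ |\theta'|\le\beta\theta_1\}.
\]
The following construction is adapted from \cite{ACP}.

\begin{lemma}[\textbf{Stripe functions}]\label{stripes}
Let $P_i=\{p:|\theta^i\cdot p-s^i|\le w_i\}$ be finitely many slabs with $\theta^i\in\Theta$ and $w_i>0$. There is a Lipschitz function $\psi$ with $0\le\psi\le6\sum w_i$ such that, almost everywhere,
\[
\partial_1\psi\in\{0,1\},\qquad|\nabla'\psi|\le\beta\,\partial_1\psi,\qquad\partial_1\psi=1\ \text{ on }\bigcup P_i .
\]
\end{lemma}

\begin{proof}
Each slab has thickness at most $2\sqrt2\,w_i$ in the direction $e$. Let $w$ be the smallest of these thicknesses. Cover the slabs by $N$ stripes $\{g_l(p')\le p_1\le g_l(p')+w\}$, where each $g_l$ is $\beta$-Lipschitz and $Nw\le6\sum w_i$. Sorting the values $g_l(p')$ at each point preserves the Lipschitz constant and the union of the stripes. So we may assume that $g_1\le\dots\le g_N$.

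Put $\tilde g_1=g_1$ and $\tilde g_{l+1}=\max(g_{l+1},\tilde g_l+w)$. These functions are $\beta$-Lipschitz, and their stripes do not overlap. The new stripes cover the old ones. To see this, fix $p'$ and $l$, and let $i\le l$ be the last index with $\tilde g_i(p')=g_i(p')$. The new intervals with indices $i,\dots,l$ are contiguous, and their union $[g_i,\tilde g_l+w]$ contains $[g_l,g_l+w]$. The function
\[
\psi(p)=\sum_l\min\big(w,(p_1-\tilde g_l(p'))_+\big)
\]
has the required properties.
\end{proof}

\begin{prop}[\textbf{Absence of concentration}]\label{noconc}
For every $t\le T$ we have $\int_{E_n}a_n(t)\,dz\to0$. Consequently, the sequence $a_n(t)$ is equi-integrable on $Z$.
\end{prop}

\begin{proof}
Let $j_n^c=j_n\one_{E_n}(\theta,\theta\cdot p)$. It suffices to prove the limit along some subsequence of any given subsequence. By the bounds following \eqref{flux}, we may assume that
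\[
\int_0^tj_n^c\,d\tau\to J,\qquad\int_0^t|j_n|\,d\tau\to\mathfrak m
\]
narrowly, as measures on $\Sp\times\R^d$. Then $|J|\le\mathfrak m$. Let $\bar{\mathfrak m}$ be the marginal of $\mathfrak m$ on $\Sp$. Fix $\zeta\in C_c^\infty(B_\rho)$ with $|\zeta|\le1$, and define the open set
\[
V=\{\theta\in\Sp:\ \theta\cdot p>0\text{ for all }p\in\supp\zeta\}.
\]

\emph{Step 1.} We claim that every cap $\Theta=\Theta(e,\beta)\subset V$ with $\bar{\mathfrak m}(\partial\Theta)=0$ satisfies
\begin{equation}\label{cap}
\Big|\int_{\Theta\times\R^d}\zeta\,dJ\Big|\le2\beta^2\,\bar{\mathfrak m}(\Theta).
\end{equation}
Consider the covering balls of $E_n$ that meet $E_n\cap\{\theta\in\Theta\}$, and denote their radii by $r_i$. In each of them pick a point $(\theta^i,s^i)$ with $\theta^i\in\Theta$. If $z\in E_n$ and $\theta\in\Theta$, then $H_z\cap B_\rho$ lies in one of the slabs $\{|\theta^i\cdot p-s^i|\le2(\rho+1)r_i\}$. Let $\psi_n$ be the stripe function of these slabs. Then $\|\psi_n\|_\infty\le C\varepsilon_n$ and $|\nabla\psi_n|^2\le2\,\partial_1\psi_n\le2$.

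Test the particle equation in \eqref{approx} with $\zeta\psi_n$. The terms containing $\psi_n$ without a derivative tend to zero. The viscous term is $O(n^{-1/2})$ by \eqref{diss}. Therefore
\begin{equation}\label{tested}
\int_0^t\!\!\iint j_n\,\zeta\;\theta\cdot\nabla\psi_n\,d\theta\,dp\,d\tau\longrightarrow0 .
\end{equation}
Let $\delta(\theta)=|\theta'|-\beta|\theta_1|$, and fix a small $\epsilon>0$. We split this integral into five regions.

\begin{enumerate}[label=(\alph*)]
\item \emph{$\delta(\theta)>\epsilon$.} The unit vector $v=(|\theta'|,-\theta_1\theta'/|\theta'|)$ is tangent to $H_z$, and $\partial_v\psi_n\ge\delta(\theta)\,\partial_1\psi_n$. Integrating along the lines of $H_z$ parallel to $v$ gives $R(\zeta^2|\nabla\psi_n|^2)\le C\varepsilon_n/\epsilon$ for a.e.\ such $z$. By \eqref{flux} and \eqref{energy}, this contribution tends to zero.

\item \emph{$\delta(\theta)\le\epsilon$ and $\theta_1<0$.} For small $\epsilon$ we have $-\theta\in V$. So $\theta\cdot p<0$ on $\supp\zeta$, and $j_n\zeta=0$.

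\item \emph{$0<\delta(\theta)\le\epsilon$ and $\theta_1\ge0$.} The upper limit of the modulus of this contribution is at most $2\bar{\mathfrak m}(\{0\le\delta\le\epsilon,\ \theta_1\ge0\})$. As $\epsilon\to0$, this tends to $2\bar{\mathfrak m}(\partial\Theta)=0$.

\item \emph{$\theta\in\Theta$ and $z\notin E_n$.} The functions $R(\zeta^2|\nabla\psi_n|^2)$ are uniformly bounded. Their $L^1(Z)$ norm is at most $C\int_{B_\rho}\partial_1\psi_n\le C\varepsilon_n$. Since $b_n\le a_n^*$ and $a_n^*\one_{Z\setminus E_n}$ is equi-integrable, \eqref{flux} shows that this contribution tends to zero.

\item \emph{$\theta\in\Theta$ and $z\in E_n$.} Here $\partial_1\psi_n=1$ a.e.\ where $\zeta\ne0$. Hence $|\theta\cdot\nabla\psi_n-1|\le|\theta_1-1|+\beta^2\le2\beta^2$.
\end{enumerate}
In the limit, the contribution of (e) differs from $\int_{\Theta\times\R^d}\zeta\,dJ$ by at most $2\beta^2\bar{\mathfrak m}(\Theta)$. Letting $n\to\infty$ and then $\epsilon\to0$ in \eqref{tested} proves \eqref{cap}.

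\emph{Step 2.} The marginal of $\zeta J$ on $\Sp$ is absolutely continuous with respect to $\bar{\mathfrak m}$. For each $e\in V$, inequality \eqref{cap} holds for all small $\beta$ outside a countable set. By the Lebesgue--Besicovitch differentiation theorem, this marginal has density zero on $V$. Every point of $\{\theta\cdot p>0\}$ has a product neighborhood on which $\theta\cdot p>0$, and $\zeta$ is arbitrary. Hence $J=0$ on $\{\theta\cdot p>0\}$.

\emph{Step 3.} For $\eta\in C_c((\lambda,\infty))$, the wave equation in \eqref{approx} gives
\[
\int_{E_n}\eta(s)\,(a_n(t)-a_0)\,dz=\int_0^t\!\!\iint(\eta\gamma)(\theta\cdot p)\,j_n^c\longrightarrow\int(\eta\gamma)(\theta\cdot p)\,dJ=0 .
\]
Since $|E_n|\le C\varepsilon_n^d\to0$, we also have $\int_{E_n}a_0\to0$. Together with \eqref{tight}, this shows that $\int_{E_n}a_n(t)\to0$. The last assertion follows because $a_n(t)\le a_n^*$ on $Z\setminus E_n$.
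\end{proof}

\section{Existence of global weak solutions}\label{sec_exist}

\begin{proof}[Proof of Theorem~\ref{thmA}]
\emph{The particle distribution.} By \eqref{flux} and \eqref{diss}, the functions $t\mapsto\int f_n\phi$ are equicontinuous for each $\phi\in C_c^\infty$. Choose a diagonal subsequence along which $f_n(t)\rightharpoonup f(t)$ in $L^2$ for every $t$, and along which Proposition~\ref{noconc} holds for every integer $T$. The limit $f$ is weakly continuous in time, and it inherits the bounds on $f_n$ in \eqref{energy}. By \eqref{grad}, $\one_{|p|>s_1}\nabla f_n\rightharpoonup\one_{|p|>s_1}\nabla f$ in $L^2(0,T;L^2_*)$ for all $s_1>\lambda$.

\emph{The spectrum.} By Lemma~\ref{radon}(b), for a.e.\ $z$ we have $\int_0^TR|\nabla f|\,dt<\infty$. By the same lemma, for every $t$,
\[
\ell_n(t)\to\ell(t):=\gamma\int_0^tR(\theta\cdot\nabla f)\,d\tau\qquad\text{in }L^1(Z\cap\{s>s_1\}).
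\]
Since $M\to\infty$, \eqref{ell} shows that $a_n(t)$ and $b_n(t)$ converge in measure to $a(t):=a_0e^{\ell(t)}$. By Proposition~\ref{noconc} and Vitali's theorem, they converge in $L^1(Z)$. Dominated convergence in $t$ then gives $\sqrt{b_n}\to\sqrt a$ in $L^2((0,T)\times Z)$. The formula for $a$ proves (ii) and \eqref{W2}.

\emph{The flux.} Write $j_n=X_nY_n$, where
\[
X_n=\jp p^{-(d+2)/2}\sqrt{b_n},\qquad Y_n=\jp p^{(d+2)/2}\sqrt{b_n}\;\theta\cdot\nabla f_n .
\]
By \eqref{fubini}, $X_n$ converges strongly in $L^2(dt\,d\theta\,dp)$. By \eqref{diss}, $Y_n$ is bounded in that space, and it vanishes for $|p|\le\lambda$. On compact subsets of $\{|p|>\lambda\}$, $Y_n$ is the product of a strongly and a weakly convergent sequence in $L^2$. So $Y_n\rightharpoonup\jp p^{(d+2)/2}\sqrt a\;\theta\cdot\nabla f$ in $L^2$, and therefore $j_n\rightharpoonup j$ in $L^1$.

The viscous term vanishes in the limit by \eqref{diss}, and we obtain \eqref{W1}. Since $(s/\gamma)\,\partial_ta=s\,Rj\in L^1((0,T)\times Z)$, we have $W\in C([0,\infty);L^1)$. Statement (iii) follows from Proposition~\ref{coercive}, the convergence $D[b_n]\to D[a]$ in $L^1_{loc}$, and lower semicontinuity of the norm of $Y_n$.

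\emph{Conservation laws.} Let $\phi_0$ be $1$, $p_i$ or $|p|^2/2$, and let $\chi$ be a smooth cutoff equal to $1$ near the origin. Use $\phi=\phi_0\,\chi(|p|/\rho)$ in \eqref{W1}. On the support of $j$ we have $0\le\theta\cdot p\le s_+$, so $\theta\cdot\nabla\phi$ is bounded there uniformly in $\rho\ge1$. Letting $\rho\to\infty$ shows that \eqref{W1} holds for $\phi_0$. The values of $\theta\cdot\nabla\phi_0$ are $0$, $\theta_i$ and $s$, respectively. Adding \eqref{W2}, integrated against $0$, $\theta_i/\gamma$ and $s/\gamma$, proves (i).
\end{proof}

\part{Selection and long-time relaxation in one dimension}

\section{The variationally selected solution}\label{sec_sel}

Condition \eqref{select} is a weak form of the law $u=u_0\exp(\gamma\,\partial_xF)$, and it remains meaningful where $u$ vanishes. Call $u\in\mathcal K$ a \emph{local minimizer} for $F\in L^2$ if, whenever $\eta\in C_c^\infty(U)$ and $u+\eta\ge0$, replacing $u$ by $u+\eta$ does not decrease the integral over $\supp\eta$ in \eqref{select}. These integrals are finite, since $\log u_0\in L^1_{loc}(U)$. Minimizers are local minimizers.

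\begin{lemma}[\textbf{Monotonicity}]\label{mono}
Let $u_i$ be a local minimizer for $F_i$, $i=1,2$, and let $\phi$ be nondecreasing and Lipschitz. Then
\[
\int\phi(F_1-F_2)\,(u_1-u_2)'\,dx\le0 .
\]
\end{lemma}

\begin{proof}
Let $I$ be a component of $\{u_1>u_2\}$, and let $0\le\eta\in C_c^\infty(I)$ satisfy $\eta\le u_1-u_2$. By convexity, passing to $u_1-\eta$ and $u_2+\eta$ does not increase the sum of the two entropy densities. Adding the two minimality conditions gives $\int(F_1-F_2)\eta'\le0$.

Thus $F_1-F_2$ is nondecreasing on $I$, and so is $\phi(F_1-F_2)$. As $0\le u_1-u_2\in H_0^1(I)$, the integral over $I$ is nonpositive. The components of $\{u_1<u_2\}$ are treated symmetrically. Elsewhere $(u_1-u_2)'=0$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}\textup{(i)} and \textup{(ii)}]
\emph{Existence.} For $\xi\in L^2(\R)$ put $\Psi(\xi)=S(v)$ if $\xi=-v'$ with $v\in\mathcal K$, and $\Psi(\xi)=\infty$ otherwise. This functional is proper and convex. It is lower semicontinuous by Fatou's lemma, because convergence of $v'$ in $L^2$ implies uniform convergence of $v$.

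Let $\Psi^*$ be its Legendre transform. Then $-u'\in\partial\Psi^*(F)$ exactly when $u$ minimizes $S(v)+\int Fv'$ over $\mathcal K$. Such a minimizer is unique by strict convexity, and for $F=0$ it is $u_0$. So \eqref{select} is the evolution equation
\[
\partial_tF+\partial\Psi^*(F)-h\ni0,\qquad F(0)=0 .
\]
We use the following result \cite[Th\'eor\`eme~3.1]{Br}. For a maximal monotone operator on a Hilbert space and an initial value in its domain, the evolution equation has a unique Lipschitz solution. At every time this solution has a right derivative, which satisfies the equation, is right-continuous, and has nonincreasing norm.

This proves existence and uniqueness in (i). It also shows that \eqref{select} holds for every $t$, that $u$ is bounded and right-continuous in $H^1$, and that $\|f(t)\|_2$ is nonincreasing.

\emph{Weak formulation.} A function $w\in\mathcal K$ has $S(w)<\infty$ exactly when $\int_Uw|\log u_0|<\infty$. For such $w$, differentiate the functional along $u(t)+\epsilon w$ at $\epsilon=0^+$. Monotone convergence of the difference quotients gives
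\begin{equation}\label{EL}
\int_U\frac w\gamma\log\frac{u(t)}{u_0}\,dx+\int F(t)\,w'\,dx\ge0 .
\end{equation}
Equality holds for $w=\eta u(t)$, where $\eta\in C^1$ and $0\le\eta\le1$, since both signs of $\epsilon$ are then allowed. Take $w=\eta u(t')$ at the times $t$ and $t'$, subtract, and use $\log y\le y-1$. The result is
\[
\int\frac\eta\gamma\,\big(u(t)-u(t')\big)\,dx\ge-\int\big(F(t)-F(t')\big)\,(\eta u(t'))'\,dx .
\]
Exchanging $t$ and $t'$ gives the matching upper bound. Hence $t\mapsto\int\eta u/\gamma$ is Lipschitz, with right derivative $-\int f(\eta u)'$. This proves \eqref{weak1}. Since $u\in L^\infty_tH^1$ and $\partial_tu\in L^\infty_tH^{-1}$, the function $u$ is continuous.

\emph{Bounds on $f$.} Let $m=\|f_0\|_\infty$, and omit the upper bounds below if $m=\infty$. We have $\partial_tF=f_0+(u-u_0)'$. Lemma~\ref{mono}, with $(F_2,u_2)=(0,u_0)$, shows that $\|\min(F,0)\|_2$ and $\|(F-mt)_+\|_2$ are nonincreasing. So $0\le F(\tau)\le m\tau$.

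Now let $\Delta(t)=F(t+\tau)-F(t)$, so that $\partial_t\Delta=(u(t+\tau)-u(t))'$. By the same lemma, $\|\min(\Delta,0)\|_2$ and $\|(\Delta-m\tau)_+\|_2$ are nonincreasing. They vanish at $t=0$. Hence $0\le\Delta\le m\tau$, and $0\le f\le m$.

\emph{Proof of (ii).} Let $u_1$ be such a weak solution, with associated $F_1$, and let $U=\{u_0>0\}$. By continuity, $u_1$ is bounded below on compact subsets of $[0,\infty)\times U$. We may therefore test the equation with $\eta/u_1$ for $\eta\in C_c^\infty(U)$. The chain rule gives $\partial_xF_1=\gamma^{-1}\log(u_1/u_0)$ in $U$. By convexity, $u_1(t)$ is a local minimizer for $F_1(t)$. Lemma~\ref{mono} then gives $\frac d{dt}\|F_1-F\|_2^2\le0$. Hence $F_1=F$ and $u_1=u$.
\end{proof}

\section{Long-time convergence to equilibrium}\label{sec_long}

We follow the relative-entropy argument of \cite{HG}. Inequality \eqref{EL} allows us to apply it directly to the solution.

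\begin{proof}[Proof of Theorem~\ref{thmB}\textup{(iii)}]
Let $v\in\mathcal K$ have $S(v)<\infty$, and put $f_v=h+v'$. Combine \eqref{weak1} for $\eta=1$ with \eqref{EL} for $w=v$. This gives
\[
\int_0^t\!\!\int f\,(f-f_v)\,dx\,d\tau\le\int_U\frac1\gamma\Big(u_0-u(t)+v\log\frac{u(t)}{u_0}\Big)dx\le S(v).
\]
Since $\|f\|_2$ is nonincreasing, it follows that $\|f(t)\|_2^2\le\|f_v\|_2^2+2S(v)/t$.

The function $f_\infty=h+u_\infty'$ is the element of least norm in the closed convex set $\{f_v:v\in\mathcal K\}$. Therefore
\[
\|f(t)-f_\infty\|_2^2\le\|f(t)\|_2^2-\|f_\infty\|_2^2\le\|f_v\|_2^2-\|f_\infty\|_2^2+\frac{2S(v)}t .
\]
Take $v=(u_\infty-\epsilon)_+$. It has compact support in $U$, so $S(v)<\infty$. It also tends to $u_\infty$ in $H^1$ as $\epsilon\to0$. Letting $t\to\infty$ and then $\epsilon\to0$ gives $f(t)\to f_\infty$ in $L^2$. Poincar\'e's inequality gives $u(t)\to u_\infty$ in $H^1$.
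\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}\textup{(iv)}]
Let $\lambda<x_1<x_0<x_2$. Choose $0\le u_0\in C_c^\infty$ with $\{u_0>0\}=(x_1,x_0)\cup(x_0,x_2)$ and $u_0''(x_0)>0$. Choose $0\le f_0\in\mathcal S(\R)$ strictly increasing on $[x_1,x_2]$. Since $\log u_0$ is integrable near $x_0$, both $U=\{u_0>0\}$ and $U=(x_1,x_2)$ are allowed. By (i), each choice gives a weak solution with $0\le f\le\|f_0\|_\infty$.

For the first choice, $u_\infty(x_0)=0$. For the second, the variations $u_\infty+\eta$ with $\eta\ge0$ show that $f_\infty$ is nonincreasing on $(x_1,x_2)$. Suppose that $u_\infty(x_0)=0$ in this case too. Then $f_\infty-f_0=(u_\infty-u_0)'$ has mean zero on $(x_1,x_0)$ and on $(x_0,x_2)$. So $f_\infty$ has a strictly larger mean on the second interval than on the first, which is impossible. The two equilibria are therefore different.
\end{proof}

\section{Conclusion}

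The quasilinear system has global, energy-conserving weak solutions in three and more dimensions, for large data with a positive background spectrum at large wave numbers. In one dimension the weak formulation alone does not determine the solution. A variational form of the growth law does, and the solution it selects relaxes for any band structure.

Three questions are not settled here. The first is existence for $d=2$, where the kernel in Lemma~\ref{average} is not locally integrable. The second is existence for compactly supported spectra when $d\ge3$: the hyperplanes at the edge of the spectrum then touch a region where the diffusion vanishes, so \eqref{grad} no longer controls their growth. The third is uniqueness and regularity of the solutions in Theorem~\ref{thmA}.

\end{document}
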